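\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator\supp{supp}

\title{A short proof of the Hellinger rate of the nonparametric maximum
  likelihood estimator in mixtures of power series distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study the nonparametric maximum likelihood estimator (NPMLE) of a
  mixture of power series distributions. Using bracketing entropy,
  Balabdaoui, Besdziek and Wang obtained a finite-sample inequality by
  which its Hellinger error is at most of order
  $(\log n)^{3/2} n^{-1/2}$. We prove this inequality from first
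  principles in less than a page, for the same sample sizes and with
  the explicit value $1/6$ for its universal constant. The proof rests
  on one observation: in a convex model on a countable set, the
  Hellinger error of the NPMLE is at most $\sqrt 2$ times that of the
  empirical estimator. This follows by differentiating the
  log-likelihood once and comparing an arithmetic with a geometric
  mean. The argument gives the faster rate $(\log n)^{1/2} n^{-1/2}$,
  in mean square and under fewer assumptions. We also recover the
  $n^{-1/2}$-consistency of the weighted least squares and hybrid
  estimators of the same authors.
\end{abstract}

\section{Introduction}
\subsection{Setting and existing literature}

Mixtures of Poisson, Geometric or Negative Binomial distributions are
standard models for heterogeneous count data. All three kernels are
power series distributions (PSDs), which are defined as follows. Take
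$b_k>0$ for $k \in \mathbb N=\{0,1,\ldots\}$ such that
$b(\theta)=\sum_{k} b_k\theta^k$ has radius of convergence
$R\in(0,\infty]$, and put $\Theta=\{\theta\ge 0: b(\theta)<\infty\}$.
The PSD with parameter $\theta\in\Theta$ has the probability mass
function (pmf) $f_\theta(k)=b_k\theta^k/b(\theta)$, and the mixture
model is the convex set
\begin{equation*}
  \mathcal M=\Big\{k\mapsto\int_\Theta f_\theta(k)\,dQ(\theta):
  \ Q \text{ a probability measure on } \Theta\Big\}.
\end{equation*}
The observations $X_1,\ldots,X_n$ are i.i.d.\ with pmf
$\pi_0\in\mathcal M$, whose mixing distribution is denoted by $Q_0$.
The nonparametric maximum likelihood estimator (NPMLE) and the
empirical estimator are
\begin{equation*}
  \widehat\pi_n\in\operatorname*{argmax}_{\pi\in\mathcal M}
  \prod_{i=1}^n\pi(X_i)
  \qquad\text{and}\qquad
  \bar\pi_n(k)=\frac1n\sum_{i=1}^n\mathbf 1_{\{X_i=k\}} .
\end{equation*}
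Our results hold for any choice of the maximizer. Its existence is
classical, and the argument is recalled in Appendix~\ref{app:exist}.
Errors are measured in the Hellinger distance $h$, given by
\begin{equation*}
  h^2(\pi_1,\pi_2)
  =\frac12\sum_k\Big(\sqrt{\pi_1(k)}-\sqrt{\pi_2(k)}\Big)^2
  =1-\sum_k\sqrt{\pi_1(k)\pi_2(k)} .
\end{equation*}

For mixing distributions supported on $[0,M]$ with $M<1\le R$, Patilea
\cite{Patilea} obtained the rate $(\log n)^{1+\epsilon}n^{-1/2}$ for
every $\epsilon>0$. The main theorem of Balabdaoui, Besdziek and Wang
\cite[Theorem 2.2]{BBW} lifts the restriction $M<1$. It bounds the
probability that $h(\widehat\pi_n,\pi_0)$ exceeds
$L(\log n)^{3/2}n^{-1/2}$, for all $n$ above an explicit threshold. A
multivariate version is given in \cite{BBWmulti}. For the Poisson
kernel, Jana, Polyanskiy and Wu \cite[Theorem 2]{JPW} had already shown
that $\mathbb E\,h^2(\widehat\pi_n,\pi_0)$ is
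$O(\log n/(n\log\log n))$ when $Q_0$ has compact support, and
$O(\log n/n)$ when $Q_0$ is subexponential. More recently, Zhang and
Volgushev \cite{ZV} obtained the parametric rate for Poisson mixtures
when $Q_0$ has finite support and the likelihood is maximized over a
known bounded parameter set. The purpose of this paper is to give a
simpler proof of the theorem of \cite{BBW}.

\subsection{Earlier proofs of Hellinger rates in discrete models}

The proof in \cite{BBW}, like that in \cite{Patilea}, starts from the
basic inequality of van de Geer \cite[Lemma 4.5]{sara}. It goes on with
a lower bound for $\pi_0$ on a growing set of integers, a bracketing
entropy estimate, a maximal inequality for empirical processes and the
peeling device.

The simplest earlier argument that we know, and the closest to ours, is
that of \cite[Section 3]{JPW}. There, the NPMLE is viewed as a
minimizer of the Kullback--Leibler divergence from $\bar\pi_n$. The
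triangle inequality and a comparison of $h^2$ with this divergence
bound the squared error by a multiple of
$\mathrm{KL}(\bar\pi_n\Vert\pi_0)$, which is in turn bounded by
$\chi^2(\bar\pi_n\Vert\pi_0)$. The last quantity has infinite
expectation when the support is infinite. It is therefore used only on
the event that all observations lie below a cut-off, and the
complementary event is handled by a union bound. Although written for
Poisson mixtures, this argument would also give the order $\log n/n$
for other PSDs once a tail bound is supplied.

We take two ideas from \cite{JPW}: to compare the NPMLE with
$\bar\pi_n$, and to charge $1/n$ to each point of the effective support
of $\pi_0$. The simplification is that the comparison can be made in
one step, without leaving the Hellinger distance:
\begin{equation}\label{eq:intro}
  h^2(\widehat\pi_n,\pi_0)\le 2\,h^2(\bar\pi_n,\pi_0).
\end{equation}
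The right-hand side is bounded, and its expectation can be taken term
by term. The triangle inequality, the two auxiliary divergences, the
exceptional event and the union bound are then no longer needed.

We derive (\ref{eq:intro}) from the first-order condition for the
NPMLE, which is classical; see \cite{LindsayI} and \cite{lindsay1995}.
The same condition underlies the four-point property of Csisz\'ar and
Tusn\'ady \cite{CT}, of which (\ref{eq:intro}) is a close relative. For
monotone pmfs, Jankowski and Wellner \cite{JW} proved such a comparison
with constant $1$, using the structure of the Grenander estimator. We
have not seen (\ref{eq:intro}) stated for general convex models.

\subsection{Organization of the manuscript}

Section~\ref{sec:rate} contains the main theorem, its complete proof
and some extensions. In Section~\ref{sec:estimators}, which is not
needed for the main theorem, we deduce the parametric rates of the two
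further estimators introduced in \cite{BBW}.
Section~\ref{sec:discussion} describes the limits of the method.

\section{The global rate of the NPMLE in the Hellinger distance}
\label{sec:rate}

\subsection{Assumptions on the mixture model}

We keep the labels and constants of \cite{BBW}.

\medskip

\noindent\textbf{Assumption (A1).} $\supp Q_0\subseteq[0,\tilde\theta]$,
where $\tilde\theta=q_0R$ with $q_0\in(0,1)$ if $R<\infty$, and
$\tilde\theta=M\in(0,\infty)$ if $R=\infty$.

\smallskip

\noindent\textbf{Assumption (A2).} $Q_0(\{0\})\le1-\eta_0$ and
$Q_0((0,\delta_0))=0$ for some $\eta_0\in(0,1)$ and
$\delta_0\in(0,R)$.

\smallskip

\noindent\textbf{Assumption (A3).} For some $V\in\mathbb N$, one has
$b_k\ge b_0k^{-k}$ whenever $k\ge V$.

\smallskip

\noindent\textbf{Assumption (A4).} The ratios $b_{k+1}/b_k$ converge to
a finite limit.

\medskip

Let $t_0=(1+q_0)/2$ if $R<\infty$ and $t_0=1/2$ if $R=\infty$, so that
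$1/2\le t_0<1$. The limit in (A4) equals $1/R$, which is smaller than
$t_0/\tilde\theta$. Hence
\begin{equation*}
  W=\min\Big\{w\ge3:\ \frac{b_{k+1}}{b_k}\le\frac{t_0}{\tilde\theta}
  \ \text{ for all } k\ge w\Big\}
\end{equation*}
is a finite integer. We write $\lambda=\log(1/t_0)$. The threshold for
the sample size in \cite{BBW} is
\begin{equation}\label{eq:N}
  N=\bigg\lfloor\exp\Big\{\frac\lambda2\Big(U\vee V\vee W\vee
  \frac{b(\delta_0)}{b_0\eta_0}\vee\frac1{\delta_0}\Big)\Big\}
  \vee\frac{1}{t_0^{W-1}(1-t_0)}\bigg\rfloor+1,
\end{equation}
with
$U=\lfloor\tilde\theta\sup_{0<\theta<\tilde\theta}b'(\theta)/b(\theta)\rfloor+1$.
In this section, (A2) and (A3) serve only to define $N$.

\subsection{Rate of convergence of the NPMLE}

Part 3 of the following theorem is \cite[Theorem 2.2]{BBW}, where the
universal constant $A$ is left unspecified.

\begin{theorem}\label{thm:rate}
  Assume (A1) and (A4).
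  \begin{enumerate}
  \item For every $n\ge1$,
    \begin{equation}\label{eq:risk}
      \mathbb E\,h^2(\widehat\pi_n,\pi_0)
      \le\frac1n\Big(W+3+\frac{\log n}{\lambda}\Big).
    \end{equation}
    In particular,
    $h(\widehat\pi_n,\pi_0)=O_{\mathbb P}\big((\log n)^{1/2}n^{-1/2}\big)$.
  \item For every $L>0$ and $n\ge t_0^{-W}$,
    \begin{equation}\label{eq:dev}
      P\Big(h(\widehat\pi_n,\pi_0)>L\frac{(\log n)^{3/2}}{\sqrt n}\Big)
      \le\frac{3}{L^2\lambda(\log n)^2}.
    \end{equation}
  \item If (A2) and (A3) hold as well, then for every $L>2$ and
    $n\ge N$, and with $A=1/6$,
    \begin{equation}\label{eq:BBW}
      P\Big(h(\widehat\pi_n,\pi_0)>L\frac{(\log n)^{3/2}}{\sqrt n}\Big)
      \le\frac{1}{(L^2/2-2)^2(\log n)^2}
      +\frac AL\,\frac1{\lambda^{3/2}}\Big(1+\frac1{\lambda^{3/2}}\Big).
    \end{equation}
  \end{enumerate}
\end{theorem}

\begin{rem}
  The constants $W$ and $\lambda$ depend only on the kernel and on
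  $\tilde\theta$. Thus (\ref{eq:risk}) and (\ref{eq:dev}) hold
  uniformly over all mixing distributions on $[0,\tilde\theta]$,
  whatever their behavior near the origin.
\end{rem}

The proof needs one lemma, which is deterministic.

\begin{lemma}\label{lem:compare}
  Let $\mathcal C$ be a convex set of pmfs on a countable set. Suppose
  that $\widehat\pi_n$ maximizes the likelihood over $\mathcal C$ and
  that the maximum is positive. Then
  \begin{equation*}
    h^2(\widehat\pi_n,\pi)\le2\,h^2(\bar\pi_n,\pi)
    \qquad\text{for every }\pi\in\mathcal C.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $S=\{X_1,\ldots,X_n\}$, a finite set on which $\widehat\pi_n>0$.
  By convexity of $\mathcal C$, the function
  $\epsilon\mapsto\sum_{k\in S}\bar\pi_n(k)
  \log\big((1-\epsilon)\widehat\pi_n(k)+\epsilon\pi(k)\big)$ on $[0,1)$
  is largest at $0$. Its right derivative there is non-positive, that
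  is,
  \begin{equation}\label{eq:foc}
    \sum_{k\in S}\frac{\bar\pi_n(k)\pi(k)}{\widehat\pi_n(k)}\le1.
  \end{equation}
  At each point of $S$, the arithmetic--geometric mean inequality gives
  \begin{equation*}
    4\sqrt{\bar\pi_n\pi}\ \le\ \frac{\bar\pi_n\pi}{\widehat\pi_n}
    +\bar\pi_n+\sqrt{\widehat\pi_n\pi}+\sqrt{\widehat\pi_n\pi},
  \end{equation*}
  since the four terms on the right have product $(\bar\pi_n\pi)^2$.
  Summing over $S$ and using (\ref{eq:foc}), we get
  $4\big(1-h^2(\bar\pi_n,\pi)\big)\le
  2+2\big(1-h^2(\widehat\pi_n,\pi)\big)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
  For $x\ge0$ and $y>0$, the number $(\sqrt x-\sqrt y)^2$ is at most
  $(x-y)^2/y$ and at most $x+y$. Moreover, $\bar\pi_n(k)$ has mean
  $\pi_0(k)$ and variance at most $\pi_0(k)/n$. Hence
  Lemma~\ref{lem:compare}, with $\mathcal C=\mathcal M$ and
  $\pi=\pi_0$, yields
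  \begin{equation}\label{eq:general}
    \mathbb E\,h^2(\widehat\pi_n,\pi_0)
    \le\sum_k\mathbb E\Big(\sqrt{\bar\pi_n(k)}-\sqrt{\pi_0(k)}\Big)^2
    \le\sum_k\min\Big\{\frac1n,\,2\pi_0(k)\Big\},
  \end{equation}
  where the terms with $\pi_0(k)=0$ vanish.

  For $k\ge W$ and $\theta\le\tilde\theta$ we have
  $f_\theta(k+1)=\theta(b_{k+1}/b_k)f_\theta(k)\le t_0f_\theta(k)$.
  Integration with respect to $Q_0$ gives
  \begin{equation}\label{eq:ratio}
    \pi_0(k+1)\le t_0\,\pi_0(k),\qquad k\ge W.
  \end{equation}
  With $j=\lceil(\log n)/\lambda\rceil$, it follows that
  $\sum_{k\ge W+j}\pi_0(k)\le t_0^j\sum_{k\ge W}\pi_0(k)\le1/n$. So the
  first $W+j$ terms of the last sum in (\ref{eq:general}) contribute at
  most $(W+j)/n$, and the others at most $2/n$ in total. This proves
  (\ref{eq:risk}).

  If $n\ge t_0^{-W}$, then $3\le W\le(\log n)/\lambda$. The right-hand
  side of (\ref{eq:risk}) is then at most $3\log n/(\lambda n)$, and
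  (\ref{eq:dev}) follows from Markov's inequality.

  Finally, (\ref{eq:N}) and $t_0\ge1/2$ give
  $N>t_0^{1-W}/(1-t_0)\ge t_0^{-W}$. Thus (\ref{eq:dev}) applies to
  $n\ge N$. As $\log n\ge3\lambda$ and $L>2$, its right-hand side is at
  most $1/(6L\lambda^3)$, which implies (\ref{eq:BBW}).
\end{proof}

\subsection{Extensions and sharpness}

Inequality (\ref{eq:general}) holds in every convex model on a
countable set that contains $\pi_0$ and admits a maximum likelihood
estimator. Other results are obtained by changing the tail bound.

\begin{rem}[Assumption (A1) suffices for the rate]
  Since $\tilde\theta/t_0<R$, the constant $B=b(\tilde\theta/t_0)/b_0$
  is finite, and
  $\sum_kt_0^{-k}\pi_0(k)=\int b(\theta/t_0)/b(\theta)\,dQ_0(\theta)\le B$.
  Thus $\sum_{k\ge K}\pi_0(k)\le Bt_0^K$. Splitting the sum in
  (\ref{eq:general}) at $K=\lceil\log(Bn)/\lambda\rceil$ gives, without
  (A4),
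  \begin{equation*}
    \mathbb E\,h^2(\widehat\pi_n,\pi_0)
    \le\frac1n\Big(3+\frac{\log(Bn)}{\lambda}\Big).
  \end{equation*}
\end{rem}

\begin{rem}[Multivariate mixtures]
  Consider mixtures of the product kernels
  $\prod_{i=1}^df_{\theta_i}(k_i)$ on $\mathbb N^d$. Assume (A4) and
  $\supp Q_0\subseteq[0,\tilde\theta]^d$. Each marginal of $\pi_0$
  satisfies (\ref{eq:ratio}). For $K=W+\lceil\log(nd)/\lambda\rceil$,
  the mass of $\pi_0$ outside $\{0,\ldots,K-1\}^d$ is therefore at most
  $1/n$, and (\ref{eq:general}) gives
  $\mathbb E\,h^2(\widehat\pi_n,\pi_0)\le(K^d+2)/n$. For fixed $d$,
  this lowers the exponent $1+d/2$ of the logarithm in the rate of
  \cite{BBWmulti} to $d/2$.
\end{rem}

\begin{rem}[Poisson mixtures]
  For the Poisson kernel,
  $P(X_1\ge K)\le\mathbb E\binom{X_1}{K}\le M^K/K!$. Splitting at
  $K=\lceil2\log n/\log\log n\rceil$ recovers the bound
  $O(\log n/(n\log\log n))$ of \cite{JPW}. This is the minimax order of
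  the squared Hellinger risk over the mixing distributions on $[0,M]$;
  see \cite[Theorem 21]{PW} and \cite{JPW}. Consequently, $\log n$ in
  (\ref{eq:risk}) cannot in general be replaced by a smaller power of
  $\log n$.
\end{rem}

\section{Estimators with $n^{-1/2}$-consistency in the
  $\ell_p$-distance}\label{sec:estimators}

Two estimators are built from the NPMLE in \cite[Section 3]{BBW}. We
derive their rates from Theorem~\ref{thm:rate}, assuming (A1) and (A4)
throughout. The $\ell_p$-norm is denoted by $\Vert\cdot\Vert_p$.

\subsection{Weighted least squares estimators}

For $\alpha\in[0,1)$, put
$\Vert x\Vert_{n,\alpha}^2=\sum_kx(k)^2/\widehat\pi_n(k)^\alpha$. The
weighted least squares estimator minimizes
$\Vert\bar\pi_n-\pi\Vert_{n,\alpha}$ over $\pi\in\mathcal M$. More
generally, let $\widetilde\pi_{n,\alpha}$ be any element of
$\mathcal M$ such that
\begin{equation}\label{eq:lse}
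  \Vert\bar\pi_n-\widetilde\pi_{n,\alpha}\Vert_{n,\alpha}
  \le\Vert\bar\pi_n-\pi_0\Vert_{n,\alpha}.
\end{equation}
The case $\bar\alpha=1/2$ of the next result contains
\cite[Theorem 3.4]{BBW}.

\begin{theorem}\label{thm:lse}
  Suppose that $Q_0(\{0\})<1$. For every $\bar\alpha\in[0,1)$ and
  $p\in[2,\infty]$, both
  \begin{equation*}
    \sup_{\alpha\in[0,\bar\alpha]}
    \Vert\widetilde\pi_{n,\alpha}-\pi_0\Vert_{n,\alpha}
    \qquad\text{and}\qquad
    \sup_{\alpha\in[0,\bar\alpha]}
    \Vert\widetilde\pi_{n,\alpha}-\pi_0\Vert_p
  \end{equation*}
  are $O_{\mathbb P}(n^{-1/2})$.
\end{theorem}

As in \cite{Lambert} and \cite{BBW}, the weights are controlled through
a geometric bound on $\pi_0/\widehat\pi_n$. In \cite{BBW}, such a bound
comes from the consistency of the estimated mixing distribution. Here
it is read off from finitely many moments.

\begin{lemma}\label{lem:ratio}
  Suppose that $Q_0(\{0\})<1$ and let $a>1$. With probability tending
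  to $1$, we have $0<\pi_0(k)\le2a^k\,\widehat\pi_n(k)$ for all
  $k\in\mathbb N$.
\end{lemma}

\begin{proof}
  Let $\theta_*=\max\supp Q_0>0$, and let $\widehat Q_n$ be a mixing
  distribution of $\widehat\pi_n$. The numbers $m_k=\pi_0(k)/b_k$ and
  $\widehat m_k=\widehat\pi_n(k)/b_k$ are the moments of the finite
  measures $dQ_0/b$ and $d\widehat Q_n/b$. Hence
  $0<m_k\le m_0\theta_*^k$ and $(m_k/m_0)^{1/k}\to\theta_*$, while
  $(\widehat m_k/\widehat m_0)^{1/k}$ is non-decreasing in $k\ge1$ by
  Jensen's inequality. Fix $r\ge1$ with $(m_r/m_0)^{1/r}>\theta_*/a$.
  By (\ref{eq:risk}), $\widehat m_k\to m_k$ in probability for each
  $k$. So, with probability tending to $1$, we have
  $\widehat m_k\ge m_k/2$ for all $k\le r$ and
  $(\widehat m_r/\widehat m_0)^{1/r}\ge\theta_*/a$. On this event,
  $\widehat m_k\ge\widehat m_0(\theta_*/a)^k\ge m_k/(2a^k)$ for all
  $k>r$ as well.
\end{proof}

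\begin{proof}[Proof of Theorem \ref{thm:lse}]
  Choose $a>1$ with $a\,t_0^{1-\bar\alpha}<1$. On the event of
  Lemma~\ref{lem:ratio}, we have
  $1\le\widehat\pi_n(k)^{-\alpha}\le2a^k\pi_0(k)^{-\bar\alpha}$ for all
  $k$ and all $\alpha\in[0,\bar\alpha]$. Together with (\ref{eq:lse})
  and the triangle inequality, this gives
  \begin{equation*}
    \Vert\widetilde\pi_{n,\alpha}-\pi_0\Vert_p^2
    \le\Vert\widetilde\pi_{n,\alpha}-\pi_0\Vert_{n,\alpha}^2
    \le4\Vert\bar\pi_n-\pi_0\Vert_{n,\alpha}^2
    \le8\sum_ka^k\,\frac{(\bar\pi_n(k)-\pi_0(k))^2}{\pi_0(k)^{\bar\alpha}} .
  \end{equation*}
  The last expression does not depend on $\alpha$, and its expectation
  is at most $(8/n)\sum_ka^k\pi_0(k)^{1-\bar\alpha}$. This series
  converges by (\ref{eq:ratio}) and the ratio test. Markov's inequality
  finishes the proof.
\end{proof}

\subsection{The hybrid estimator}

The hybrid estimator of \cite[Proposition 3.6]{BBW} corresponds to the
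choice $\gamma_n=(\log n)^{-3}$ below. We follow the Cauchy--Schwarz
argument given there. The faster rate (\ref{eq:risk}) allows the NPMLE
to be used on a larger part of the tail.

\begin{proposition}
  Let $0<\gamma_n=O(1/\log n)$, and let $\tilde K_n$ be a
  data-dependent integer with
  $\sum_{k>\tilde K_n}\widehat\pi_n(k)\le\gamma_n$. Put
  $\widetilde\pi_n(k)=\bar\pi_n(k)$ for $k\le\tilde K_n$ and
  $\widetilde\pi_n(k)=\widehat\pi_n(k)$ for $k>\tilde K_n$. Then
  $\Vert\widetilde\pi_n-\pi_0\Vert_p=O_{\mathbb P}(n^{-1/2})$ for all
  $p\in[1,\infty]$.
\end{proposition}

\begin{proof}
  Write $h_n=h(\widehat\pi_n,\pi_0)$. For $k>\tilde K_n$, apply
  $|x-y|\le(\sqrt x-\sqrt y)^2+2\sqrt x\,|\sqrt x-\sqrt y|$ with
  $x=\widehat\pi_n(k)$ and $y=\pi_0(k)$. Summing and using the
  Cauchy--Schwarz inequality, we obtain
  \begin{equation*}
    \Vert\widetilde\pi_n-\pi_0\Vert_p
    \le\Vert\widetilde\pi_n-\pi_0\Vert_1
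    \le\Vert\bar\pi_n-\pi_0\Vert_1+2h_n^2+2\sqrt{2\gamma_n}\,h_n .
  \end{equation*}
  The first term on the right has expectation at most
  $n^{-1/2}\sum_k\sqrt{\pi_0(k)}$, and this series converges by
  (\ref{eq:ratio}). The other two terms are $O_{\mathbb P}(n^{-1/2})$
  by (\ref{eq:risk}).
\end{proof}

\section{Discussion and outlook}\label{sec:discussion}

The proof of Theorem~\ref{thm:rate} uses only the convexity of the
model and the geometric decay of $\pi_0$. This also marks its limits.
Lemma~\ref{lem:compare} relies on the first-order condition
(\ref{eq:foc}), whereas the longer argument of \cite{JPW} needs no
convexity and covers other minimum distance estimators. The lemma is of
no use for Lebesgue densities, where the empirical measure is singular
with respect to the truth. Nor can it detect cases in which the NPMLE
converges faster than the empirical estimator, such as those in
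\cite{ZV}. Finally, it is asked in \cite{BBW} whether the NPMLE itself
is $n^{-1/2}$-consistent in the $\ell_p$-distances under (A1)--(A4). We
do not settle this question: since the $\ell_1$-distance is at most
$2\sqrt2\,h$, the bound (\ref{eq:risk}) leaves a factor $\sqrt{\log n}$.

\appendix

\section{Existence of the NPMLE}\label{app:exist}

We recall the geometric argument of \cite{LindsayI} and
\cite{lindsay1995}, which is also used in \cite{BBW}. The curve
$\theta\mapsto(f_\theta(X_1),\ldots,f_\theta(X_n))$ is continuous on
$\Theta$. If $\Theta$ is not compact, the curve tends to the origin as
$\theta\uparrow R$. Indeed, either $R<\infty$ and $b(\theta)\to\infty$,
or $R=\infty$ and $f_\theta(k)\le b_k/(b_{k+1}\theta)$. The range of
the curve together with the origin is thus a compact set
$\Gamma\subset\mathbb R^n$. Its convex hull is compact and contains
$(\pi(X_1),\ldots,\pi(X_n))$ for every $\pi\in\mathcal M$. On this
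hull, the product of the coordinates attains a positive maximum at a
finite convex combination of points of $\Gamma$. The origin has no
weight in this combination, because removing it and renormalizing would
increase the product. The maximum is therefore attained by an element
of $\mathcal M$.

\begin{thebibliography}{99}

\bibitem{BBW}
Balabdaoui, F., H.~Besdziek, and Y.~Wang (2025a).
\newblock Parametric convergence rate of some nonparametric estimators
  in mixtures of power series distributions.
\newblock arXiv:2508.00163.

\bibitem{BBWmulti}
Balabdaoui, F., H.~Besdziek, and Y.~Wang (2025b).
\newblock Parametric convergence rate of a non-parametric estimator in
  multivariate mixtures of power series distributions under conditional
  independence.
\newblock arXiv:2509.05452.

\bibitem{CT}
Csisz\'ar, I. and G.~Tusn\'ady (1984).
\newblock Information geometry and alternating minimization procedures.
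\newblock {\em Statist. Decisions}, Supplement Issue 1, 205--237.

\bibitem{JPW}
Jana, S., Y.~Polyanskiy, and Y.~Wu (2022).
\newblock Optimal empirical {B}ayes estimation for the {P}oisson model
  via minimum-distance methods.
\newblock arXiv:2209.01328.

\bibitem{JW}
Jankowski, H.~K. and J.~A. Wellner (2009).
\newblock Estimation of a discrete monotone distribution.
\newblock {\em Electron. J. Stat.}~{\bf 3}, 1567--1605.

\bibitem{Lambert}
Lambert, D. and L.~Tierney (1984).
\newblock Asymptotic properties of maximum likelihood estimates in the
  mixed {P}oisson model.
\newblock {\em Ann. Statist.}~{\bf 12}, 1388--1399.

\bibitem{LindsayI}
Lindsay, B.~G. (1983).
\newblock The geometry of mixture likelihoods: A general theory.
\newblock {\em Ann. Statist.}~{\bf 11}, 86--94.

\bibitem{lindsay1995}
Lindsay, B.~G. (1995).
\newblock {\em Mixture Models: Theory, Geometry and Applications}.
\newblock Institute of Mathematical Statistics.

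\bibitem{Patilea}
Patilea, V. (2001).
\newblock Convex models, {MLE} and misspecification.
\newblock {\em Ann. Statist.}~{\bf 29}, 94--123.

\bibitem{PW}
Polyanskiy, Y. and Y.~Wu (2021).
\newblock Sharp regret bounds for empirical {B}ayes and compound
  decision problems.
\newblock arXiv:2109.03943.

\bibitem{sara}
van~de Geer, S.~A. (2000).
\newblock {\em Applications of Empirical Process Theory}.
\newblock Cambridge University Press.

\bibitem{ZV}
Zhang, Y. and S.~Volgushev (2026).
\newblock Adaptivity of the {NPMLE} to finitely discrete mixing
  distributions in {G}aussian/{P}oisson mixtures.
\newblock arXiv:2604.12087.

\end{thebibliography}

\end{document}
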